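# Symmetric distributions from shallow circuits: a short proof by resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kane, Ostuni and Wu proved that if the output of a $d$-local function is $\varepsilon$-close to a symmetric distribution, then it is close to a mixture of dyadic product distributions and the uniform distributions on even and on odd strings. We give a short, elementary proof of their full theorem, including the description of the mixing weights. The proof also improves their error bound from $O_d\big((\log(1/\varepsilon))^{-1/5}\big)$ to $2^{O(d)}\varepsilon+O_d(n^{-1/6})$.

## 1. Introduction

A function $f:\{0,1\}^m\to\{0,1\}^n$ is *$d$-local* if each output bit reads at most $d$ input bits. Throughout, $d\ge1$, $X$ is uniform on $\{0,1\}^m$, and $Y=f(X)$. We write $|y|$ for Hamming weight and $\mathrm{TV}$ for total variation distance. A distribution on $\{0,1\}^n$ is *symmetric* if the probability of a string depends only on its weight.

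Let $\mathcal U_\gamma^n$ be the law of $n$ independent bits of mean $\gamma$. Let $\mathtt{evens}$ and $\mathtt{odds}$ be the uniform distributions on strings of even and of odd weight. Put $\Gamma=\{a/2^d: a=0,1,\dots,2^d\}$.

### Previous work

Following work of Viola [V12], Filmus, Leigh, Riazanov and Sokolov [FLRS23] conjectured a classification of the locally samplable symmetric distributions that are uniform on their support. Kane, Ostuni and Wu proved that conjecture [KOW25] and then treated all symmetric distributions.

**Theorem A** ([KOW26, Theorem 4.1]). *Let $f$ be $d$-local and let $Y$ be $\varepsilon$-close to a symmetric distribution, where $0<\varepsilon<1$. If $n$ is sufficiently large in terms of $d$ and $\varepsilon$, then $Y$ is $O_d\big((\log(1/\varepsilon))^{-1/5}\big)$-close to a mixture*
$$\sum_{\gamma\in\Gamma\setminus\{1/2\}}c_\gamma\,\mathcal U_\gamma^n+c_e\,\mathtt{evens}+c_o\,\mathtt{odds},$$
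*where each $c_\gamma$ is a multiple of $2^{-C}$ for an integer $C=O_d(1)$. Moreover, there are at most $2^C$ polynomials $p_j:\mathbb F_2^m\to\mathbb F_2$, each of degree at most $d$ and with $O_d(n)$ monomials, such that*
$$c_e=2^{-C}\sum_j\Pr[p_j(X)=0],\qquad c_o=2^{-C}\sum_j\Pr[p_j(X)=1].$$

To my knowledge, the proof in [KOW26] is the only previous one, and its bound has not been improved. That proof is long and draws on the following results:

- a sampling lower bound for Hamming slices and a hypergraph decomposition lemma [KOW24];
- anticoncentration of low-degree polynomials [DFKO06];
- the theorem that bounded independence fools halfspaces [DGJSV10, GOWZ10];
- a structure theorem for $\mathbb F_2$-polynomials [CHHLZ20];
- a density comparison theorem for sums of integer random variables [KOW25].

### What is new

We prove a stronger theorem without any of these results. Beyond basic probability, we use only Hoeffding's inequality and the size of the largest binomial probability.

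**Theorem 1.** *Let $f$ be $d$-local and let $Y$ be $\varepsilon$-close to a symmetric distribution, where $\varepsilon\ge0$. There is a $\Gamma$-valued function $g=g(X)$ of at most $d$ input bits such that the mixture*
$$\mathcal M=\sum_{\gamma\in\Gamma\setminus\{1/2\}}\Pr[g=\gamma]\,\mathcal U_\gamma^n+\Pr[g=\tfrac12,\ |Y|\text{ even}]\,\mathtt{evens}+\Pr[g=\tfrac12,\ |Y|\text{ odd}]\,\mathtt{odds}$$
*satisfies*
$$\mathrm{TV}(Y,\mathcal M)\le 2^{cd}\,\varepsilon+O_d(n^{-1/6}),$$
*where $c$ is an absolute constant.*

**Theorem 1 implies Theorem A, with $C=d$.** For $n\ge\varepsilon^{-6}$ the error is $O_d(\varepsilon)$, and $\varepsilon\le(\log(1/\varepsilon))^{-1/5}$.

Let $J$ be the set of inputs that $g$ reads. List each $\rho\in\{0,1\}^J$ exactly $2^{d-|J|}$ times, which gives a list of length $2^d$. Then $\Pr[g=\gamma]$ is the fraction of entries with $g(\rho)=\gamma$, so it is a multiple of $2^{-d}$.

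For each entry with $g(\rho)=1/2$, take the polynomial $f_1\oplus\dots\oplus f_n$ and substitute $\rho$ for the variables in $J$. These polynomials have degree at most $d$ and at most $2^dn$ monomials each. Conditioning on $X_J$ gives the formulas for $c_e$ and $c_o$. ∎

Since $\mathcal M$ is symmetric, $\mathrm{TV}(Y,\mathcal M)$ is at least the distance from $Y$ to the symmetric distributions. So the bound is tight up to the factor $2^{cd}$ and the additive term. Some additive term is necessary, by [KOW26, Example 1.3]. Conjecture 1.4 of [KOW26] asks for error $O(\varepsilon)$ using a larger family of mixtures, with no dependence on $d$ and no additive term. We obtain linear dependence on $\varepsilon$, but we do not prove that conjecture.

### Outline and credits

After suitable conditioning, $\Omega_d(n)$ output bits are independent with a common mean $g$, and $|Y|$ is an affine function of them with bounded integer slopes (Sections 3 and 4). Near-symmetry forces the slopes to have average about $1$. It also forces their frequent values to have greatest common divisor $1$, or possibly $2$ when $g=1/2$ (Section 5).

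A coupling then shows that we can replace half of these bits by fresh ones, keeping their parity if $g=1/2$, almost without changing the joint law of the weights inside and outside that half (Section 6). By symmetry we can resample *any* set of that size. Doing so $2^{O(d)}$ times resamples the whole string and produces $\mathcal M$ (Section 7).

Several ingredients come from earlier work. Conditioning on high-degree inputs, using the dyadic granularity of marginals, and splitting the weight into independent blocks are used in [V12, KOW24, KOW25, KOW26]. The root-of-unity calculation in Lemma 4 is an averaged form of the one behind [KOW24, Lemma 4.4]. The passage from weights to strings parallels [KOW25, Lemma 4.8]. Extracting Bernoulli variables from integer summands and using their sum to absorb small shifts is a classical device in local limit theory; see [DM95]. None of these papers is used as a black box.

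## 2. Conventions and two standard facts

Fix a random string $Z$ with a symmetric law and $\mathrm{TV}(Y,Z)\le\varepsilon$. Set
$$\eta=2^{-4d}/12,\qquad t=d/\eta^2,\qquad D=dt,\qquad r=\lfloor n/(4D^3)\rfloor,\qquad \delta=n^{-1/6}.$$
From now on, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$. We will prove
$$\mathrm{TV}(Y,\mathcal M)\le 29D^3\varepsilon+O(\delta).\tag{1}$$
Since $D=144\,d^2\,2^{8d}$, this gives Theorem 1. We may assume that $\varepsilon\le\eta$ and that $n$ is large in terms of $d$, because otherwise (1) is trivial.

We freely use that total variation distance is convex under mixtures and does not increase when the same random map is applied to both arguments. We also use the following facts.

**(F1) Hoeffding's inequality** [H63, Theorems 2 and 4]. Let $W$ be the sum of $k\ge1$ draws without replacement from a list of reals that has mean $\mu$ and lies in an interval of length $\lambda$. For $a>0$, each of $\Pr[W\ge k\mu+a]$ and $\Pr[W\le k\mu-a]$ is at most $\exp(-2a^2/(k\lambda^2))$. Integrating over $a$ gives $\mathbb E|W-k\mu|\le2\lambda\sqrt k$.

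**(F2)** If $W\sim\mathrm{Bin}(k,\gamma)$ with $k\ge1$ and $\gamma\in\Gamma\setminus\{0,1\}$, then $\mathrm{TV}(W,W+1)=O(k^{-1/2})$. Indeed, by unimodality this distance equals $\max_w\Pr[W=w]$.

## 3. Half of the outputs have the same conditional mean

Call an input *heavy* if more than $t$ outputs read it, and *light* otherwise. The set $H$ of heavy inputs has size at most $dn/t=\eta^2n$. For $\rho\in\{0,1\}^H$ let
$$v_i(\rho)=\mathbb E[Y_i\mid X_H=\rho].$$
Each $v_i$ depends on at most $d$ bits and takes values in $\Gamma$.

**Lemma 2.** *At least $n/2$ of the functions $v_1,\dots,v_n$ are equal to a single function $g$.*

*Proof.* Let $\bar v=\frac1n\sum_iv_i$, and define
$$\Phi(y)=\max_{\rho\in\{0,1\}^H}\ \frac1n\sum_i\big(v_i(\rho)-\bar v(\rho)\big)\,y_i\ \le\ 1.$$
For fixed $\rho$ and given $|Z|$, the sum $\sum_i(v_i(\rho)-\bar v(\rho))Z_i$ consists of $|Z|\le n$ draws without replacement from a list of mean $0$ in an interval of length $1$. By (F1) and a union bound,
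$$\Pr[\Phi(Z)\ge\eta]\le2^{\eta^2n}e^{-2\eta^2n}\le\eta.$$
Hence $\mathbb E\,\Phi(Y)\le\eta+\Pr[\Phi(Y)\ge\eta]\le2\eta+\varepsilon\le3\eta$. Evaluating all the $v_i$ at $X_H$, we get
$$\frac1{n^2}\sum_{i,j}\mathbb E(v_i-v_j)^2=\frac2n\sum_i\mathbb E\big[(v_i-\bar v)v_i\big]=\frac2n\sum_i\mathbb E\big[(v_i-\bar v)Y_i\big]\le2\,\mathbb E\,\Phi(Y)\le\tfrac12\,2^{-4d}.$$
If $v_i$ and $v_j$ are different functions, they differ by at least $2^{-d}$ with probability at least $2^{-2d}$, so $\mathbb E(v_i-v_j)^2\ge2^{-4d}$. Therefore $v_i=v_j$ for at least half of all pairs $(i,j)$. Some $j$ then has $v_i=v_j$ for at least $n/2$ indices $i$. Take $g=v_j$. ∎

This is the function $g$ of Theorem 1. We also write $g$ for the random variable $g(X_H)$.

## 4. The weight is an affine function of independent bits

Let $L_i$ be the set of light inputs read by output $i$. Let $N_i$ consist of $i$ and all outputs that read an input in $L_i$. Then $|N_i|\le D$, and $j\in N_i$ if and only if $i\in N_j$. So each $N_i$ meets $N_j$ for at most $D^2$ indices $j$.

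Among the indices with $v_i=g$, greedily choose at least $n/(2D^2)$ whose sets $N_i$ are pairwise disjoint. At least a $1/D$ fraction of these sets have the same size. We obtain a set $I$ of $2r$ indices and an integer $0\le\ell<D$ such that the sets $N_i$, $i\in I$, are disjoint and have size $\ell+1$, and $v_i=g$ for all $i\in I$.

No output reads inputs from both $L_i$ and $L_j$ for distinct $i,j\in I$, since it would lie in $N_i\cap N_j$. In particular, these sets $L_i$ are disjoint.

Fix all inputs outside $\bigcup_{i\in I}L_i$. This fixes $X_H$, and hence $g$. It also fixes every output outside $\bigcup_{i\in I}N_i$. Each block $Y_{N_i}$ is now a function of $X_{L_i}$ alone. Since output $i$ reads only inputs in $H\cup L_i$, the bit $Y_i$ has conditional mean $v_i=g$.

We can therefore generate the uniform input $X$ in three stages.

1. Sample the inputs outside $\bigcup_{i\in I}L_i$.
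2. Independently for each $i\in I$ and $b\in\{0,1\}$, choose a uniform assignment $\alpha_i^b$ to $L_i$ among those that make output $i$ equal to $b$. If there is none, use the all-zero assignment; it will not be selected in stage 3.
3. Sample independent bits $Y_i$, $i\in I$, of mean $g$, and set $X_{L_i}=\alpha_i^{Y_i}$.

Let $\omega$ be the outcome of the first two stages. Let $u_i^b\in\{0,\dots,\ell\}$ be the weight of the outputs in $N_i\setminus\{i\}$ under $\alpha_i^b$. Define the *slope*
$$s_i=1+u_i^1-u_i^0\in[-D,D].$$
Block $N_i$ has weight $u_i^0+s_iY_i$. Thus, **given $\omega$, the bits $Y_i$, $i\in I$, are independent with mean $g$, and**
$$|Y|=w_0+\sum_{i\in I}s_iY_i,\tag{2}$$
where $g$, $w_0$ and the slopes are determined by $\omega$.

For example, $Y_i=X_i\oplus X_{i+1}$ with cyclic indices samples $\mathtt{evens}$. In that case $g=1/2$, and each slope is $0$ or $2$ with equal probability.

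## 5. What symmetry says about the slopes

Let $\nu_b(u)$ be the fraction of $i\in I$ with $u_i^b=u$, and let $\beta_p(u)=\Pr[\mathrm{Bin}(\ell,p)=u]$. Let $h(y)$ be the element of $\Gamma$ nearest to $|y|/n$, with ties broken downward.

**Lemma 3.** *With probability at least $1-\varepsilon-O(\delta)$, we have $h(Y)=g$ and also*
$$g\in\{0,1\}\qquad\text{or}\qquad \nu_b(u)=\beta_g(u)+O(\delta)\ \text{ for all }b,u.\tag{3}$$

*Proof.* Let $F_y(b,u)$ be the fraction of $i\in I$ with $y_i=b$ and $|y_{N_i\setminus\{i\}}|=u$. For $p\in[0,1]$, write $p^{(1)}=p$ and $p^{(0)}=1-p$. We estimate $F_Y$ in two ways.

Given $|Z|=pn$, any $2(\ell+1)$ coordinates of $Z$ are $O(1/n)$-close to independent bits of mean $p$. This is because that many draws with replacement from $n$ items are distinct except with probability $O(1/n)$. Expanding the square over pairs of blocks therefore gives
$$\mathbb E\Big[\big(F_Z(b,u)-p^{(b)}\beta_p(u)\big)^2\ \Big|\ |Z|=pn\Big]=O(1/r+1/n)=O(1/n).$$
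By Markov's inequality, the property
$$|F_y(b,u)-p^{(b)}\beta_p(u)|\le\delta\quad\text{for all }b,u,\qquad\text{where }p=|y|/n,\tag{4}$$
fails for $y=Z$ with probability $O(1/(\delta^2n))=O(\delta)$. So it fails for $y=Y$ with probability at most $\varepsilon+O(\delta)$.

On the other hand, given $\omega$, the quantity $F_Y(b,u)$ is an average of $2r$ independent indicators and has mean $g^{(b)}\nu_b(u)$. By Chebyshev's inequality, except with probability $O(\delta)$,
$$|F_Y(b,u)-g^{(b)}\nu_b(u)|\le\delta\quad\text{for all }b,u.\tag{5}$$

Suppose that (4) holds for $Y$ and that (5) holds. Taking $b=1$ and summing over $u$ gives $|p-g|\le2D\delta$. Since $n$ is large, $h(Y)=g$. Also, $p^{(b)}\beta_p(u)$ is an $O(1)$-Lipschitz function of $p$, so
$$g^{(b)}\nu_b(u)=g^{(b)}\beta_g(u)+O(\delta).$$
If $0<g<1$, dividing by $g^{(b)}\ge2^{-d}$ gives (3). ∎

Condition (3), with the constant just obtained, depends only on $\omega$. Call $\omega$ *typical* if it holds. Put $q=2$ if $g=1/2$, and $q=1$ otherwise.

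**Lemma 4.** *There is $\kappa>0$, depending only on $d$, such that every typical $\omega$ with $0<g<1$ has the following properties.*

*(a) The average of $s_i-1$ over $i\in I$ is $O(\delta)$.*

*(b) Call an integer popular if it equals $s_i$ for at least $\kappa n$ indices $i\in I$. The greatest common divisor of the popular integers divides $q$.*

*Proof.* By (3), the averages of $u_i^1$ and of $u_i^0$ are both $\ell g+O(\delta)$. This proves (a).

For (b), let $k$ be an integer with $q<k\le D$, and let $z$ be a primitive $k$th root of unity. By (3),
$$\frac1{2r}\sum_{i\in I}\big(z^{1+u_i^1}-z^{u_i^0}\big)=(z-1)(1-g+gz)^\ell+O(\delta).$$
Here $z\ne1$. Also $1-g+gz\ne0$, since on the unit circle this expression vanishes only for $g=1/2$ and $z=-1$, which $k>q$ excludes. There are only $O(1)$ possible triples $(g,z,\ell)$, so the right side has modulus $\Omega(1)$.

Each term of the sum has modulus at most $2$, and it vanishes when $k$ divides $s_i$. Hence $\Omega(n)$ slopes are not divisible by $k$. The slopes take at most $2D+1$ values, so if $\kappa$ is small enough, some popular integer is not divisible by $k$.

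This holds for every $k$ with $q<k\le D$. Taking $k=3$ shows that some popular integer is nonzero, so the greatest common divisor lies in $[1,D]$. It cannot lie in $(q,D]$. Since $q\le2$, it divides $q$. ∎

## 6. Resampling half of $I$

For an $r$-element set $A\subset I$, let
$$R=|Y_A|,\qquad T=|Y_{[n]\setminus A}|.$$
Using fresh randomness, draw $R'$ from $\mathrm{Bin}(r,g)$ conditioned on $R'\equiv R\pmod q$.

**Lemma 5.** *Condition on a typical $\omega$ with $0<g<1$. The average of $\mathrm{TV}\big((R,T),(R',T)\big)$ over all $r$-element sets $A\subset I$ is $O(\delta)$.*

*Proof.* **Step 1: a coupling.** Fix $A$ and let $B=I\setminus A$. By (2),
$$T=w_0+\sum_{i\in A}(s_i-1)Y_i+V,\qquad\text{where }V=\sum_{i\in B}s_iY_i.$$
Change $Y_A$ into a string $Y'_A$ of weight $R'$ by flipping a uniformly random set $\Delta$ of $|R'-R|$ of its zeros (if $R'\ge R$) or of its ones (if $R'<R$).

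The law of $Y'_A$ is symmetric, and its weight $R'$ has law $\mathrm{Bin}(r,g)$. So $Y'_A$ has the same law as $Y_A$. Moreover, $V$ is independent of $(Y_A,Y'_A)$. Hence $(R,T)$ has the same law as $(R',T+S)$, where
$$S=\sum_{i\in A}(s_i-1)(Y'_i-Y_i)=\pm\sum_{i\in\Delta}(s_i-1).$$
For an integer $a$, put $\|a\|_B=\mathrm{TV}(V,V+a)$. Conditioning on $(Y_A,Y'_A)$ fixes $R'$, $S$ and $T-V$, and does not change the law of $V$. Therefore
$$\mathrm{TV}\big((R,T),(R',T)\big)=\mathrm{TV}\big((R',T+S),(R',T)\big)\le\mathbb E\,\|S\|_B.$$
From now on, let $A$ be uniformly random as well. It remains to show that $\mathbb E\,\|S\|_B=O(\delta)$.

**Step 2: the shift $S$ is small.** We have
$$\mathbb E|\Delta|\le\mathbb E|R-gr|+\mathbb E|R'-gr|\le\sqrt r.$$
The construction of $A$ and $\Delta$ treats all indices of $I$ alike, as it never looks at the slopes. So, given its size, $\Delta$ is a uniformly random subset of $I$. Lemma 4(a) and (F1) give
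$$\mathbb E|S|\le O(\delta)\,\mathbb E|\Delta|+O\big(\mathbb E\sqrt{|\Delta|}\big)=O(\delta\sqrt n+n^{1/4})=O(\delta\sqrt n).\tag{6}$$

**Step 3: $V$ absorbs the shift.** Call an integer *rare* if it equals $s_i$ for fewer than $n^{1/3}$ indices $i\in I$. Popular integers are not rare, since $n$ is large. Except with probability $O(\delta)$, both of the following hold.

- *(i) No index in $\Delta$ has a rare slope.* There are $O(n^{1/3})$ indices with rare slopes, and each lies in $\Delta$ with probability $\mathbb E|\Delta|/(2r)=O(n^{-1/2})$.
- *(ii) For every non-rare $s$, at least a quarter of the indices with slope $s$ lie in $B$.* If there are $k\ge n^{1/3}$ such indices, the number in $B$ is distributed as the sum of $k$ draws without replacement from $r$ zeros and $r$ ones. By (F1), it is below $k/4$ with probability at most $e^{-k/8}$. There are $O(1)$ values of $s$ to consider.

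Assume (i) and (ii). By translation and the triangle inequality,
$$\|-a\|_B=\|a\|_B,\qquad\|a+a'\|_B\le\|a\|_B+\|a'\|_B.$$
If $k\ge1$ indices in $B$ have slope $s$, then $V$ is $s\cdot\mathrm{Bin}(k,g)$ plus an independent variable, so $\|s\|_B=O(k^{-1/2})$ by (F2). Hence (ii) gives
$$\|s\|_B=O(\delta)\ \text{ for non-rare }s,\qquad\|s\|_B=O(n^{-1/2})\ \text{ for popular }s.$$
By Lemma 4(b), $q$ is an integer combination of popular integers. The coefficients can be taken to be $O(1)$, because the popular integers form one of the $O(1)$ subsets of $\{-D,\dots,D\}$. Thus $\|q\|_B=O(n^{-1/2})$, and so
$$\|a\|_B=O(|a|/\sqrt n)\quad\text{whenever }q\text{ divides }a.$$

If $q$ does not divide $S$, then $q=2$ and $S$ is odd. In that case $|\Delta|=|R'-R|$ is even, so some $i\in\Delta$ has an odd slope $s_i$. This slope is not rare, by (i), and $S-s_i$ is even. We then use $\|S\|_B\le\|S-s_i\|_B+\|s_i\|_B$. In either case,
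$$\|S\|_B=O\big(|S|/\sqrt n+\delta\big).$$

When (i) or (ii) fails, we use $\|S\|_B\le1$. Taking expectations and applying (6) gives $\mathbb E\,\|S\|_B=O(\delta)$. ∎

## 7. Proof of Theorem 1

We work with pairs $(\gamma,y)\in\Gamma\times\{0,1\}^n$. Let $P$ be the law of $(g,Y)$, and let $Q$ be the law of $(h(Z),Z)$. Then $Q$ is invariant under permutations of $[n]$. By Lemma 3,
$$\mathrm{TV}(P,Q)\le\Pr[g\ne h(Y)]+\mathrm{TV}(Y,Z)\le2\varepsilon+O(\delta).\tag{7}$$

For nonempty $A\subseteq[n]$, let $K_A$ be the random map that keeps $\gamma$ and $y_{[n]\setminus A}$ and resamples $y_A$ as follows.

- If $\gamma\ne1/2$, it replaces $y_A$ by independent bits of mean $\gamma$.
- If $\gamma=1/2$, it replaces $y_A$ by a uniform string of the same parity.

Under $K_{[n]}P$, the string $y$ has law exactly $\mathcal M$. So it suffices to bound $\mathrm{TV}(P,K_{[n]}P)$.

**Resampling one set.** Let $\pi_A(\gamma,y)=(\gamma,|y_A|,|y_{[n]\setminus A}|)$. For an $r$-element set $A\subset I$, the distributions $\pi_AP$ and $\pi_AK_AP$ are the laws of $(g,R,T)$ and $(g,R',T)$.

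We compare them by conditioning on $\omega$. If $g\in\{0,1\}$, then $R'=R$. Atypical $\omega$ have total probability at most $\varepsilon+O(\delta)$, by Lemma 3. Lemma 5 covers all other $\omega$. Averaging over $\omega$ and $A$, we find a fixed $r$-element set $A$ with
$$\mathrm{TV}(\pi_AP,\pi_AK_AP)\le\varepsilon+O(\delta).$$

Both $Q$ and $K_AQ$ are invariant under the permutations of $[n]$ that preserve $A$. Their probability mass functions are therefore constant on each fibre of $\pi_A$, so applying $\pi_A$ does not change their distance. Using (7) twice,
$$\mathrm{TV}(Q,K_AQ)=\mathrm{TV}(\pi_AQ,\pi_AK_AQ)\le5\varepsilon+O(\delta).\tag{8}$$
Since $Q$ is invariant under all permutations of $[n]$, (8) holds for **every** $r$-element set $A\subseteq[n]$.

**Resampling everything.** If $A\cap A'\ne\emptyset$, then $K_{A'}K_A=K_{A\cup A'}$. This is clear for $\gamma\ne1/2$. For $\gamma=1/2$, the map $K_A$ adds to $y$ a uniform element of the subspace $E_A\subseteq\mathbb F_2^n$ of even-weight vectors supported on $A$. The claim then follows because $E_A+E_{A'}=E_{A\cup A'}$ when the two sets meet.

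Cover $[n]$ by $k\le5D^3$ intervals $A_1,\dots,A_k$ of size $r$, with consecutive intervals overlapping. Then $K_{[n]}=K_{A_k}\cdots K_{A_1}$. Random maps do not increase distance, so the triangle inequality and (8) give
$$\mathrm{TV}(Q,K_{[n]}Q)\le\sum_{j=1}^k\mathrm{TV}(Q,K_{A_j}Q)\le25D^3\varepsilon+O(\delta).$$
Using (7) twice more,
$$\mathrm{TV}(Y,\mathcal M)\le\mathrm{TV}(P,K_{[n]}P)\le(25D^3+4)\,\varepsilon+O(\delta).$$
This proves (1), and with it Theorem 1 and Theorem A. ∎

## References

[CHHLZ20] E. Chattopadhyay, P. Hatami, K. Hosseini, S. Lovett, D. Zuckerman. XOR lemmas for resilient functions against polynomials. STOC 2020.

[DFKO06] I. Dinur, E. Friedgut, G. Kindler, R. O'Donnell. On the Fourier tails of bounded functions over the discrete cube. STOC 2006.

[DGJSV10] I. Diakonikolas, P. Gopalan, R. Jaiswal, R. Servedio, E. Viola. Bounded independence fools halfspaces. *SIAM J. Comput.* 39 (2010), 3441–3462.

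[DM95] B. Davis, D. McDonald. An elementary proof of the local central limit theorem. *J. Theoret. Probab.* 8 (1995), 693–701.

[FLRS23] Y. Filmus, I. Leigh, A. Riazanov, D. Sokolov. Sampling and certifying symmetric functions. APPROX/RANDOM 2023.

[GOWZ10] P. Gopalan, R. O'Donnell, Y. Wu, D. Zuckerman. Fooling functions of halfspaces under product distributions. CCC 2010.

[H63] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.

[KOW24] D. M. Kane, A. Ostuni, K. Wu. Locality bounds for sampling Hamming slices. STOC 2024.

[KOW25] D. M. Kane, A. Ostuni, K. Wu. Locally sampleable uniform symmetric distributions. STOC 2025. arXiv:2411.08183.

[KOW26] D. M. Kane, A. Ostuni, K. Wu. Symmetric distributions from shallow circuits. APPROX/RANDOM 2026, article 53. arXiv:2511.14127.

[V12] E. Viola. The complexity of distributions. *SIAM J. Comput.* 41 (2012), 191–218.
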